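\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathcal T}

\title{Sharp constants and exact growth for the Euclidean distortion of trees, with applications to hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sharp constants in the theorems of Bourgain and Matou\v sek on embeddings of trees into Hilbert space. The squared Euclidean distortion of the complete binary tree of height $h$ is $\log h+O(1)$. The largest squared distortion of a tree with $n$ vertices is $\log\log n+\log\log\log n+O(1)$. As applications we show that the squared distortion of a ball of radius $R$ in real hyperbolic space is $\log R-\log\log\log R+O(1)$, uniformly in the dimension, and that balls in any non-elementary hyperbolic group have distortion $\sqrt{\log R}+o(1)$.
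\end{abstract}

\section{Introduction}

The Euclidean distortion $c_2(X)$ of a metric space $(X,d)$ is the infimum of the numbers $D$ for which some map $f$ from $X$ to a Hilbert space satisfies
\begin{equation}\label{dist}
d(x,y)\le \|f(x)-f(y)\|\le D\,d(x,y),\qquad x,y\in X.
\end{equation}
Its value is known for a few very symmetric spaces, among them Hamming cubes [E], cycles [LM] and several families of distance regular graphs [V]. For spaces with the geometry of a tree there are three basic results, each of which gives an order of magnitude. Throughout the paper $\log$ is the natural logarithm.

\smallskip
\emph{Bourgain's theorem} concerns the complete binary tree $T_h$ of height $h$, and states that $c_2(T_h)\asymp\sqrt{\log h}$. It was obtained in [B], together with the metric characterization of superreflexivity. Other proofs of the lower bound were found by Matou\v sek [M], Linial and Saks [LS], Lee, Naor and Peres [LNP], and Kloeckner [K].

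\smallskip
\emph{Matou\v sek's theorem} concerns trees with arbitrary edge lengths. If $\mathcal D(n)$ is the supremum of $c_2(T)$ over all trees with at most $n$ vertices, then $\mathcal D(n)\asymp\sqrt{\log\log n}$. The upper bound is in [M], and improves the estimate $O(\log\log n)$ of Linial, Magen and Saks [LMS]. The lower bound comes from $T_h$.

\smallskip
\emph{Balls of radius $R$} in real hyperbolic space, or in a non-elementary hyperbolic group, have distortion of order $\sqrt{\log R}$. Here the lower bound is again due to the presence of binary trees. For optimal embeddings, up to constant factors, see the work of Tessera [T1], [T2].

\medskip
To our knowledge the sharp constant has not been determined in any of these results. In this paper we show that it equals $1$ in all three. For trees and for hyperbolic space we prove more, by finding $c_2^2$ up to a bounded additive error:
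\begin{equation}\label{growth}
e^{c_2(T_h)^2}\asymp h,\qquad e^{\mathcal D(n)^2}\asymp \log n\,\log\log n,\qquad e^{c_2(B_R)^2}\asymp \frac{R}{\log\log R}.
\end{equation}
Here $B_R$ is a ball in $\HH^N$, $N\ge2$, and all the implied constants are absolute. In particular
$$c_2(T_h)=\sqrt{\log h}+o(1),\qquad \mathcal D(n)=\sqrt{\log\log n}+o(1).$$
Since $T_h$ has $2^{h+1}-1$ vertices, \eqref{growth} also shows that complete binary trees are extremal to first order but not to second order.

\smallskip
We now describe the contents of the various sections.

\smallskip
Section \ref{main} contains the statements for trees. The upper bounds form Theorem \ref{upper}, and the matching lower bounds form Theorem \ref{lower}.

Theorem \ref{upper} is proved in Section \ref{pf1}. For unit edges we only need to normalize Bourgain's embedding by square root weights. For arbitrary edge lengths we cut the tree into descending paths, as in [LMS] and [M], and we use Matou\v sek's idea of ignoring the segments that are too short. In order not to lose a constant factor we attach a coordinate to every point of the tree, rather than to every path, and we measure shortness against the distance travelled.

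Theorem \ref{lower} is proved in Sections \ref{pf2}, \ref{pfp1}, \ref{pfp2}. As in [LS] and [LNP], we compare two random descending paths which coincide up to a given level. Our first new tool is Proposition \ref{hardy}, which is the sharp Hardy inequality applied to each martingale difference, with its boundary terms retained. It gives the lower bound for $T_h$ at once. The boundary terms show that an efficient embedding has little to spare at most scales. In Proposition \ref{step} we exploit this by attaching a finer binary tree at one such scale, and an iteration produces the term $\log\log\log n$.

Section \ref{hyp} deals with real hyperbolic space. In Section \ref{groups} we treat hyperbolic groups, where the constant turns out to depend neither on the group nor on the generating set.

\section{Euclidean distortion of trees}\label{main}

By a \emph{tree} we mean a finite tree with positive edge lengths, whose vertex set carries the path metric. When a root is given, \emph{descending} means moving away from the root. If all the edges have length one, the \emph{depth} $|v|$ of a vertex is its distance from the root, and the \emph{height} is the largest depth. The complete binary tree $T_h$ has unit edges and height $h$.

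\begin{theorem}\label{upper}
(a) If $T$ is a rooted tree with unit edges and height $h\ge1$, then
\begin{equation}\label{1a}
c_2(T)^2\le \log h+3.
\end{equation}
(b) There is an absolute constant $C$ such that, for $n\ge16$, every tree $T$ with at most $n$ leaves satisfies
\begin{equation}\label{1b}
c_2(T)^2\le \log\log n+\log\log\log n+C.
\end{equation}
\end{theorem}

\begin{rk}
There is no restriction on the degrees in (a). Estimate \eqref{1b} holds for every set of $n$ points in a tree, since such a set spans a subtree with at most $n$ leaves.
\end{rk}

Both estimates are optimal, up to the value of the additive constants.

\begin{theorem}\label{lower}
(a) For every $h\ge1$
\begin{equation}\label{2a}
c_2(T_h)^2\ge \log h-5.
\end{equation}
(b) There is an absolute constant $C$ such that, for every $n\ge16$, some tree $T$ with unit edges and at most $n$ vertices satisfies
\begin{equation}\label{2b}
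c_2(T)^2\ge \log\log n+\log\log\log n-C.
\end{equation}
\end{theorem}

\noindent{\bf Notes.} 1. We have not tried to optimize the additive constants, and we do not prove that $c_2(T_h)^2-\log h$ has a limit.

\noindent 2. The lower bounds rely on orthogonality. They do not give the sharp constants for embeddings into $L^p$ with $p\ne2$.

\section{Proof of Theorem \ref{upper}}\label{pf1}

\noindent\underline{\bf Proof of \eqref{1a}}. Let $\{e_u\}$ be an orthonormal system indexed by the vertices, let $v^{(j)}$ be the $j$-th ancestor of $v$, with $v^{(0)}=v$, and put
$$f(v)=\sum_{j=1}^{|v|}\sqrt{4j-2}\;e_{v^{(j-1)}}.$$
Suppose that $v,v'$ are at distances $a,b$ from their last common ancestor. Since $\sum_{j\le a}(4j-2)=2a^2$, the coordinates below that ancestor give
$$\|f(v)-f(v')\|^2\ge 2a^2+2b^2\ge(a+b)^2 .$$
If $v,v'$ are adjacent, then by the Cauchy--Schwarz inequality
$$\|f(v)-f(v')\|^2\le 2+\sum_{j=2}^h\big(\sqrt{4j-2}-\sqrt{4j-6}\big)^2\le 2+\int_1^h\frac{ds}{s-\frac12}=2+\log(2h-1).$$
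This proves \eqref{1a}.\hfill$\square$

\bigskip
For general edge lengths we would like a point at distance $s$ above $x$ to contribute a coordinate of size $2\sqrt s$ to the image of $x$. This choice has infinite speed, because $\int ds/s$ diverges at $0$. The next lemma provides a substitute. Its proof is given in Appendix \ref{appA}.

\begin{lemma}\label{profile}
There is a function $W(r,\ell,z)\ge0$, continuous and piecewise smooth for $0<r\le\ell$ and $z\ge0$, such that $A(r,\ell):=W(r,\ell,0)$ tends to $0$ as $r\to0$, uniformly in $\ell$, and
\begin{align}
&\int_0^\ell\big((\partial_r+\partial_\ell)A\big)^2dr\le46,\label{W1}\\
&\int_0^u W(r,\ell,z)^2\,dr+4u^2\ge 4zu+2u^2,\qquad 0<u\le\ell,\label{W2}\\
&\int_0^\ell(\partial_zW)^2dr\le\min\Big\{19,\ \log\Big(1+\frac\ell z\Big)\Big\},\qquad z>0.\label{W3}
\end{align}
\end{lemma}

\noindent\underline{\bf Proof of \eqref{1b}}. We regard the edges of $T$ as intervals, endowed with length measure, and we fix a root $o$. Partition the edges into descending paths as follows. At each vertex other than $o$ which has children, the incoming edge is continued towards a child with the largest number of leaves in its subtree. Every other edge starts a new path. When we descend, each change of path at least halves the number of leaves below us. Hence every arc $[o,x]$ uses at most
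$$\kappa=1+\log_2n$$
paths. Let $\eta=1/(2+\log\kappa)$, so that $0<\eta\le\frac12$.

For a point $x\ne o$, the partition cuts $[o,x]$ into consecutive segments $I_1,\dots,I_j$ of positive lengths $\ell_1,\dots,\ell_j$, with $j\le\kappa$. Define
$$\sigma_i(x)=\ell_i+\dots+\ell_j,\qquad\sigma_{j+1}(x)=0,\qquad \tau(x)=\ell_j,$$
and, for $1\le i\le j$,
$$z_i(x)=\text{length of }\Big\{y\in I_{i+1}\cup\dots\cup I_j:\ \tau(y)\ge\frac\eta\kappa\,\sigma_{i+1}(y)\Big\}.$$
A point $y$ of $I_{i+1}\cup\dots\cup I_j$ which is not in this set lies within distance $\eta\sigma_{i+1}(x)/\kappa$ of the upper end of its own segment. There are at most $\kappa$ segments, so
\begin{equation}\label{clock}
z_i(x)\ge(1-\eta)\,\sigma_{i+1}(x).
\end{equation}

Let $F(x)\in L^2(T)$ be the function which vanishes outside $[o,x]$, and which takes the value
$$W\big(r,\ell_i,z_i(x)\big)$$
at the point of $I_i$ at distance $r$ from the lower end of $I_i$. Let $L(x)$ be the Euclidean vector, indexed by the paths $P$ of the partition, whose $P$-th coordinate is twice the length of $P\cap[o,x]$. Our embedding is $f=F\oplus L$, with $f(o)=0$.

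\smallskip
We first bound distances from below. Let $[o,x]\cap[o,y]=[o,p]$, and put $a=d(p,x)$, $b=d(p,y)$. The arc $(p,x]$ is a union of pieces, each of which is the lower part, of some length $u$, of one of the segments $I_i$ of $[o,x]$. On such a piece $F(y)=0$. The path $P$ containing the piece does not enter $(p,y]$, so the $P$-th coordinate of $L(x)-L(y)$ is $2u$. By \eqref{W2} and \eqref{clock}, the piece and this coordinate contribute to $\|f(x)-f(y)\|^2$ at least
$$4z_iu+2u^2\ge2(1-\eta)\big((\sigma_{i+1}+u)^2-\sigma_{i+1}^2\big).$$
These terms telescope to $2(1-\eta)a^2$. The pieces of $(p,y]$ use different coordinates, and therefore
\begin{equation}\label{below}
\|f(x)-f(y)\|^2\ge2(1-\eta)(a^2+b^2)\ge(1-\eta)\,d(x,y)^2 .
\end{equation}

Next, let $x$ descend at unit speed. Almost every coordinate of $f(x)$ is an absolutely continuous function of time, so by Minkowski's inequality it suffices to bound the norm of the derivative at almost every time. The part $L$ has squared speed $4$. On the last segment $I_j$ we have $z_j=0$, while $r$ and $\ell_j$ grow at unit rate. By \eqref{W1} this segment contributes at most $46$.

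On $I_i$ with $i<j$ only $z_i$ varies. It grows at unit rate if $\sigma_{i+1}\le\kappa\sigma_j/\eta$, and it is constant otherwise. If $j\ge2$, the indices of the first kind form an interval $i_0\le i\le j-1$. By \eqref{W3} the index $i_0$ contributes at most $19$. By \eqref{W3}, \eqref{clock} and the concavity of the logarithm, the others contribute at most
$$\sum_{i=i_0+1}^{j-1}\log\Big(1+\frac{\ell_i}{(1-\eta)\sigma_{i+1}}\Big)\le\frac1{1-\eta}\sum_{i=i_0+1}^{j-1}\log\frac{\sigma_i}{\sigma_{i+1}}=\frac{\log(\sigma_{i_0+1}/\sigma_j)}{1-\eta}\le\frac{\log(\kappa/\eta)}{1-\eta}.$$
Together with \eqref{below} this gives
$$c_2(T)^2\le\frac{\log(\kappa/\eta)+69}{(1-\eta)^2}\le(1+6\eta)\big(\log\kappa+\log(2+\log\kappa)+69\big),$$
and \eqref{1b} follows from the choice of $\eta$ and $\kappa$.\hfill$\square$

\section{Proof of Theorem \ref{lower}}\label{pf2}

A rooted tree $U$ with unit edges and height $M$ will be called \emph{level-binary} if, for each $m<M$, either all the vertices of depth $m$ have two children, or they all have one child. In the first case $m$ is a \emph{branching level}.

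Let $f$ map $U$ into a Hilbert space. Label the two children of each branching vertex by $0$ and $1$, and let $\epsilon_0,\epsilon_1,\dots$ be independent uniform bits. They determine a descending path from the root, which follows $\epsilon_m$ at each branching level $m$. Let $X_t$ be the value of $f$ at the vertex of depth $t$ on this path. Let $X_t^{(s)}$ be obtained in the same way, after replacing all the bits $\epsilon_m$ with $m\ge t-s$ by independent copies. We define
$$S_s(t)=\tfrac12\,\E\big\|X_t-X_t^{(s)}\big\|^2,\qquad s\ge1,\quad 0\le t\le M.$$
The sequence $S(t)=\{S_s(t)\}_{s\ge1}$ depends only on the part of $U$ of depth at most $t$, and $S(0)=0$. For a sequence $a=\{a_s\}$ and an integer $\Lambda\ge1$ let
\begin{equation}\label{Psi}
\Psi_\Lambda[a]=\sum_{s=1}^{\Lambda-1}\frac{a_s}{2s(s+1)}+\frac{a_\Lambda}{2\Lambda}.
\end{equation}

All of our lower bounds come from the following inequality, which is proved in Section~\ref{pfp1}.

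\begin{prop}\label{hardy}
If $\|f(u)-f(v)\|\le D$ for all adjacent $u,v\in U$, then for $0\le t<M$ and $\Lambda\ge1$
\begin{equation}\label{key}
D^2\ge\Psi_\Lambda[S(t+1)]-\Psi_\Lambda[S(t)]+\sum_{s=1}^\Lambda\frac{S_s(t)}{2(s+1)^3}.
\end{equation}
\end{prop}

We will combine it with two elementary facts.

\begin{lemma}\label{fork}
Suppose that $f$ does not decrease distances. Let $1\le s\le t$, and let $g\ge1$ be an integer such that any $g$ consecutive integers in $[t-s,t-1]$ include a branching level. Then
$$S_s(t)\ge2(s+1-2g)_+^2 .$$
\end{lemma}

\noindent{\bf Proof.} Suppose that the two paths separate at the $\nu$-th branching level in $[t-s,t-1]$. This level is at most $t-s+\nu g-1$, so at depth $t$ the paths are at distance at least $2(s+1-\nu g)_+$. If they do not separate, define $\nu$ by tossing further pairs of bits until they differ. In that case $\nu g>s$, and the same bound is trivially true. The variable $\nu$ is geometric with mean $2$, and Jensen's inequality concludes the proof.\hfill$\square$

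\begin{lemma}\label{sum}
For integers $1\le\ell\le a$ and $b\ge0$
$$\sum_{a<s\le b}\frac{(s-\ell)^2}{(s+1)^3}\ge\log\frac{b+2}a-4 .$$
\end{lemma}

The computation is in Appendix \ref{appB}.

\bigskip
\noindent\underline{\bf Proof of \eqref{2a}}. We prove a slightly more general statement, which will be needed in Section \ref{hyp}. Let $U=T_h$, let $f$ be as in Proposition \ref{hardy}, and let $\ell\ge1$ be an integer. Then
\begin{equation}\label{shift}
S_s(t)\ge2(s-\ell)_+^2\ \text{ for }1\le s\le t\le h\qquad\Longrightarrow\qquad D^2\ge\log\frac h\ell-5 .
\end{equation}
Indeed, sum \eqref{key} with $\Lambda=h$ over $0\le t<h$. The first two terms telescope to $\Psi_h[S(h)]\ge0$. Lemma \ref{sum} and the inequality $\log h!\ge h\log h-h$ give
$$hD^2\ge\sum_{t=0}^{h-1}\Big(\log\frac{t+2}\ell-4\Big)\ge h\Big(\log\frac h\ell-5\Big).$$
If $f$ satisfies \eqref{dist}, then the hypothesis in \eqref{shift} holds with $\ell=1$, by Lemma \ref{fork} with $g=1$. This yields \eqref{2a}.\hfill$\square$

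\bigskip
\noindent\underline{\bf Proof of \eqref{2b}}. Let $k\ge64$ be a multiple of $4$. Define integers $I$, $G$ and $h_i$ by
$$\frac k4<2^I\le\frac k2,\qquad G=2^{kI},\qquad h_i=2^{k-i}\quad(0\le i\le I).$$
We construct rooted trees $\TT(i,g)$ with unit edges, for $0\le i\le I$ and $1\le g\le G$. The \emph{trunk} of $\TT(i,g)$ is the tree $T_{h_i}$ with each edge replaced by a path of $g$ unit edges. The tree $\TT(0,g)$ is just its trunk. For $i\ge1$ we attach to every vertex of the trunk one copy of each of
$$\TT(i-1,1),\ \TT(i-1,2),\ \dots,\ \TT(i-1,g),$$
by identifying their roots with that vertex. Finally let $\TT=\TT(I,G)$.

If $n_i$ is the largest number of vertices of a tree $\TT(i,g)$, and $n_{-1}=1$, then $n_i\le2^{h_i+1}G(1+Gn_{i-1})\le2^{h_i+2}G^2n_{i-1}$. Consequently
$$\log_2|\TT|\le2^{k+1}+(I+1)(2+2kI)\le3\cdot2^k .$$
We will show that
\begin{equation}\label{goal}
c_2(\TT)^2\ge\log(k2^k)-214 .
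\end{equation}
For large $n$ this implies \eqref{2b}, by taking the largest admissible $k$ with $3\cdot2^k\le\log_2n$. For bounded $n$ it is enough to increase $C$.

Fix a map $f$ on $\TT$ satisfying \eqref{dist}. An \emph{$i$-configuration} is a level-binary subtree $U$ of $\TT$ with the same root, together with integers $t_*\ge0$ and $g\ge2^{ki}$, such that below each vertex of depth $t_*$ the tree $U$ consists exactly of the trunk of one of the copies of $\TT(i,g)$ used in the construction. The height of $U$ is then $t_*+\lambda$, where $\lambda=h_ig$. By Lemma \ref{fork}
\begin{equation}\label{Z}
Z_s(t):=S_s(t)-2(s-2g)_+^2\ge0,\qquad 1\le s\le t-t_*\le\lambda .
\end{equation}
The \emph{surplus} of the configuration is the number
\begin{equation}\label{Y}
Y=\frac1\lambda\sum_{t=t_*+\lambda/2}^{t_*+\lambda-1}\ \sum_{s=1}^{\lambda/2}\frac{Z_s(t)}{2(s+1)^3}\ \ge0 .
\end{equation}

\begin{prop}\label{step}
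Let $1\le i\le I$. If there is an $i$-configuration with surplus $Y\le2^i$, then there is an $(i-1)$-configuration with surplus
\begin{equation}\label{Yp}
Y'\le D^2-\log(k2^k)+2i+211 .
\end{equation}
\end{prop}

We postpone the proof to Section \ref{pfp2}, and we deduce \eqref{goal}. Suppose by contradiction that $D^2\le\log(k2^k)-214$.

The trunk of $\TT$ is an $I$-configuration, with $t_*=0$ and $g=G$. Sum \eqref{key} with $\Lambda=\lambda$ over $0\le t<\lambda$. From \eqref{Z} and Lemma \ref{sum} we get
$$D^2\ge\frac1\lambda\sum_{t=0}^{\lambda-1}\Big(\log\frac{t+2}{2G}-4\Big)+Y\ge\log\frac{h_I}2-5+Y.$$
Since $h_I/2\ge2^k/k$, it follows that $Y\le2\log k+5\le k/4<2^I$.

We may now apply Proposition \ref{step} for $i=I,I-1,\dots,1$ in turn, because at each step the new surplus is at most $2i-3\le2^{i-1}$. The last step produces a $0$-configuration with surplus at most $-1$, which contradicts \eqref{Y}.\hfill$\square$

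\section{Proof of Proposition \ref{hardy}}\label{pfp1}

Let $\Delta_m=\E[\,\cdot\mid\epsilon_0,\dots,\epsilon_m]-\E[\,\cdot\mid\epsilon_0,\dots,\epsilon_{m-1}]$ for $m\ge0$, and $\Delta_m=0$ for $m<0$. These are mutually orthogonal projections on the space of square integrable Hilbert valued random variables. Put
$$v_s(t)=\E\|\Delta_{t-s}X_t\|^2,\qquad s\ge0 .$$
Since $X_t$ depends only on $\epsilon_0,\dots,\epsilon_{t-1}$, we have $v_0(t)=0$. Conditionally on the bits $\epsilon_m$ with $m<t-s$, the variables $X_t$ and $X_t^{(s)}$ are independent and equally distributed. Thus $S_s(t)$ is the mean conditional variance of $X_t$, that is
\begin{equation}\label{Sv}
S_s(t)=v_1(t)+\dots+v_s(t).
\end{equation}
Summation by parts turns \eqref{Psi} into
\begin{equation}\label{Psiv}
\Psi_\Lambda[S(t)]=\sum_{s=1}^\Lambda\frac{v_s(t)}{2s}.
\end{equation}

By orthogonality and the triangle inequality
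$$D^2\ge\sum_{s=1}^\Lambda\E\big\|\Delta_{t+1-s}(X_{t+1}-X_t)\big\|^2\ge\sum_{s=1}^\Lambda\Big(\sqrt{v_s(t+1)}-\sqrt{v_{s-1}(t)}\Big)^2 .$$
For real $x,y$ and $s\ge1$, the Cauchy--Schwarz inequality applied to $x=(x-y)+y$ gives
$$(x-y)^2\ge\frac{x^2}{2s}-\frac{y^2}{2s-1}.$$
This is the kind of telescoping estimate by which one proves Hardy's inequality with its sharp constant, see [HLP, Theorem 326]. Using \eqref{Psiv} we obtain
$$D^2\ge\Psi_\Lambda[S(t+1)]-\sum_{s=1}^{\Lambda}\frac{v_s(t)}{2s+1}=\Psi_\Lambda[S(t+1)]-\Psi_\Lambda[S(t)]+\sum_{s=1}^\Lambda b_sv_s(t),$$
where $b_s=\frac1{2s(2s+1)}$. By \eqref{Sv} the last sum is at least $\sum_{s\le\Lambda}(b_s-b_{s+1})S_s(t)$. Finally
$$b_s-b_{s+1}=\frac{4s+3}{2s(s+1)(2s+1)(2s+3)}\ge\frac1{2(s+1)^3},$$
because $(4s+3)(s+1)^2-s(2s+1)(2s+3)=3s^2+7s+3$. This proves \eqref{key}.\hfill$\square$

\section{Proof of Proposition \ref{step}}\label{pfp2}

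Let $(U,t_*,g)$ be the given configuration, and write $\lambda=h_ig$, $y=2^i$ and $h'=h_{i-1}$. Since $k\ge64$ we have
\begin{equation}\label{sizes}
1\le y\le k/2,\qquad 2^{3k/4}\le h_i/2\le h'\le2^k .
\end{equation}

\noindent{\bf Step 1.} We choose a depth and a scale at which the surplus is small. By \eqref{Y} and the inequality $2(s+1)^3\le16s^3$, there is $t_0$ with $t_*+\lambda/2\le t_0<t_*+\lambda$ and
$$\sum_{s=1}^{\lambda/2}\frac{Z_s(t_0)}{s^3}\le32y .$$
From \eqref{Psi}, \eqref{Z} and $\sum_{\Lambda>s}\Lambda^{-2}\le1/s$ we deduce
$$\sum_{\Lambda=1}^{\lambda/2}\frac{\Psi_\Lambda[Z(t_0)]}{\Lambda^2}\le\sum_{s=1}^{\lambda/2}\frac{Z_s(t_0)}{s^3}\le32y .$$
The integers $\Lambda\in[2^{k/2}g,\,2^{3k/4}g]$ all occur in this sum, by \eqref{sizes}, and the sum of their reciprocals is at least $\frac k4\log2$. Hence we can fix $\Lambda$ with
\begin{equation}\label{Lambda}
2^{k/2}g\le\Lambda\le2^{3k/4}g,\qquad \Psi_\Lambda[Z(t_0)]\le200\,\frac{y\Lambda}k .
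\end{equation}

\noindent{\bf Step 2.} We define the new configuration. By \eqref{sizes} and \eqref{Lambda}
$$1\le2^{k(i-1)}\le2^{-k}g\le\frac{y\Lambda}{kh'}\le g .$$
Let $g'=\lceil y\Lambda/(kh')\rceil$ and $\lambda'=h'g'$. Then $2^{k(i-1)}\le g'\le g$, and
\begin{equation}\label{lambdap}
2g\le\frac{y\Lambda}k\le\lambda'\le\frac{2y\Lambda}k\le\Lambda .
\end{equation}
Let $U'$ consist of the vertices of $U$ of depth at most $t_0$, together with the trunk of the copy of $\TT(i-1,g')$ attached to each vertex of $U$ of depth $t_0$. Then $(U',t_0,g')$ is an $(i-1)$-configuration. We denote its quantities by $S'$, $Z'$, $Y'$. Note that $S'(t_0)=S(t_0)$.

From level $t_*$ onwards, any $g$ consecutive levels of $U'$ less than its height include a branching level. Moreover $t_0-\Lambda\ge t_*$. Lemma \ref{fork} therefore gives
\begin{equation}\label{old}
S'_s(t)\ge2(s-2g)_+^2,\qquad t_0\le t\le t_0+\lambda',\quad1\le s\le\Lambda .
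\end{equation}

\noindent{\bf Step 3.} We apply Proposition \ref{hardy} to $U'$. The functional $\Psi_\Lambda$ is linear with nonnegative coefficients, so \eqref{old}, \eqref{Lambda} and \eqref{lambdap} imply
\begin{equation}\label{bdry}
\Psi_\Lambda[S'(t_0+\lambda')]-\Psi_\Lambda[S'(t_0)]\ge-\Psi_\Lambda[Z(t_0)]\ge-200\lambda' .
\end{equation}
Now let $t=t_0+\alpha$, with $0\le\alpha<\lambda'$. For $s\le\alpha$ we write $S_s'(t)=2(s-2g')_+^2+Z'_s(t)$. For $\alpha+2g<s\le\Lambda$ we use \eqref{old}, and we discard the remaining values of $s$. Two applications of Lemma \ref{sum}, and the bound $\alpha+2g\le2\lambda'$, give
\begin{align*}
\sum_{s=1}^\Lambda\frac{S'_s(t)}{2(s+1)^3}&\ge\log\frac{\alpha+2}{2g'}+\log\frac\Lambda{\alpha+2g}-8+\sum_{s=1}^\alpha\frac{Z'_s(t)}{2(s+1)^3}\\
&\ge\log\frac\Lambda{g'}-\log\frac{4\lambda'}{\alpha+1}-8+\sum_{s=1}^\alpha\frac{Z'_s(t)}{2(s+1)^3}.
\end{align*}
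The average over $\alpha$ of $\log\frac{4\lambda'}{\alpha+1}$ is at most $1+\log4<3$. The average of the last sum is at least $Y'$, since its terms are nonnegative. Averaging \eqref{key} over $\alpha$, and using \eqref{bdry}, we arrive at
$$D^2\ge\log\frac\Lambda{g'}-211+Y' .$$
By \eqref{lambdap} we have $\Lambda/g'=\Lambda h'/\lambda'\ge kh'/(2y)=k2^k4^{-i}$, and \eqref{Yp} follows.\hfill$\square$

\section{Euclidean distortion of balls in hyperbolic space}\label{hyp}

Let $\HH^N$ be the real hyperbolic space of curvature $-1$. We use the upper half-space model, with height $e^{-t}$. Points are pairs $(x,t)\in\R^{N-1}\times\R$, the metric is $dt^2+e^{2t}|dx|^2$, and
\begin{equation}\label{cosh}
\cosh d\big((x,t),(x',t')\big)=\cosh(t-t')+\tfrac12e^{t+t'}|x-x'|^2 .
\end{equation}
Let $B_R$ be the closed ball of radius $R$ centered at $(0,0)$.

\begin{theorem}\label{ball}
There is an absolute constant $C$ such that for all $N\ge2$ and $R\ge16$
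$$\big|\,c_2(B_R)^2-\log R+\log\log\log R\,\big|\le C .$$
\end{theorem}

We will use the theorem of Faraut and Harzallah [FH] that $\log\cosh d$ is a kernel of negative type on $\HH^N$. Equivalently, there is a map $\Theta$ from $\HH^N$ to a Hilbert space with
\begin{equation}\label{FH}
\|\Theta(p)-\Theta(p')\|^2=2\log\cosh d(p,p').
\end{equation}
The right-hand side is at most $d^2$, and at least a constant times $\min\{d,d^2\}$. Thus $\Theta$ takes care of additive errors, and the main part of the embedding is the following.

\begin{lemma}\label{Phi}
For $1\le\ell\le R$ there is a map $\Phi$ from $B_R$ to a Hilbert space such that, if $p=(x,t)$ and $p'=(x',t+u)$ are in $B_R$, with $u\ge0$, and if $\rho=e^t|x-x'|$, then
\begin{equation}\label{Phiest}
\big(d(p,p')-4\big)_+^2\le\|\Phi(p)-\Phi(p')\|^2\le\Big(\log\frac R\ell+7\Big)u^2+2e^{2\ell}(1+u)\rho^2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Since the Gaussian kernel is positive definite, there are unit vectors $\varphi(x)$ in a Hilbert space $\mathcal H$ with $\langle\varphi(x),\varphi(x')\rangle=e^{-|x-x'|^2}$. Let
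$$w(s)=\begin{cases}0&s\le-\ell\\ 2(s+\ell)/\sqrt\ell&-\ell\le s\le0\\ 2\sqrt{s+\ell}&s\ge0,\end{cases}$$
so that $2\sqrt{s_+}\le w(s)\le2(s+\ell)_+$. Define
$$\Phi(x,t)=t\oplus\big\{w(t-m)\,\varphi(e^mx)\big\}_{m\ge-2R}\ \in\ \R\oplus L^2\big([-2R,\infty);\mathcal H\big).$$
With $s=t-m$ and $K(s)=\exp(-\rho^2e^{-2s})$ we find that $\|\Phi(p)-\Phi(p')\|^2$ equals
\begin{equation}\label{formula}
u^2+\int_{-\infty}^{t+2R}\Big[\big(w(s+u)-w(s)\big)^2+2w(s)w(s+u)\big(1-K(s)\big)\Big]ds .
\end{equation}
As $t+u\le R$, the first term in the bracket contributes at most
$$u^2\int_{-\infty}^{3R}w'(s)^2ds\le u^2\Big(4+\log\frac{4R}\ell\Big).$$
As $1-K(s)\le\rho^2e^{-2s}$, the second contributes at most
$$8\rho^2e^{2\ell}\int_0^\infty r(r+u)e^{-2r}dr=2e^{2\ell}(1+u)\rho^2 .$$
This proves the upper bound.

Let $j=\log\max\{\rho,1\}$. From \eqref{cosh} we get $j\le R\le t+2R$ and $d(p,p')\le u+2j+2$. If $\rho<1$, the term $u^2$ in \eqref{formula} already gives the lower bound. Let $\rho\ge1$. The bracket in \eqref{formula} is at least $(w(s)^2+w(s+u)^2)(1-K(s))$, and $K(s)\le e^{-2(j-s)}$. Hence \eqref{formula} is at least
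$$\int_{-\infty}^j4\big(s_++(s+u)_+\big)\big(1-e^{-2(j-s)}\big)ds\ge2j^2+2(j+u)^2-2(2j+u)\ge(2j+u)(2j+u-2).$$
If $2j+u\ge2$ this is at least $(2j+u-2)^2\ge(d(p,p')-4)_+^2$. Otherwise $d(p,p')\le4$, and there is nothing to prove.\hfill$\square$

\bigskip
\noindent{\bf Proof of Theorem \ref{ball}.} Since $c_2(B_R)$ is nondecreasing in $R$ and at least $1$, we may assume that $R$ is larger than an absolute constant.

For the upper bound take $\ell=\frac14\log\log R$ in Lemma \ref{Phi}, so that $2e^{2\ell}=2\sqrt{\log R}\le\log(R/\ell)$. As $p'\to p$ we have $u^2+\rho^2\sim d(p,p')^2$. Since $B_R$ is convex, \eqref{Phiest} shows that $\Phi$ is Lipschitz with squared constant at most $\log(R/\ell)+7$. Moreover $d^2-(d-4)_+^2\le\min\{d^2,8d\}$. By \eqref{FH}, there is an absolute constant $c$ such that $\Phi\oplus c\,\Theta$ does not decrease distances. Hence $c_2(B_R)^2\le\log(R/\ell)+7+c^2$.

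For the lower bound we may take $N=2$. Let $h=\lfloor R\rfloor$ and $\ell=\lceil\log_2\log R\rceil$. Send the vertex $(\epsilon_0,\dots,\epsilon_{j-1})$ of $T_h$ to the point
$$\Big(2^{-\ell}\sum_{m<j}\epsilon_m2^{-m},\ j\log2\Big)\in\HH^2 .$$
Adjacent vertices go to points at distance at most $\log2+2^{-\ell}<1$, so the image lies in $B_R$.

Resample the last $s$ bits of a random vertex. The two resulting points have the same height, and $\rho=2^{1-\ell}|q-q'|$, where $q,q'$ are independent and uniform in $\{0,\dots,2^s-1\}$. By \eqref{cosh} their distance is at least $2\log\rho$. So it is at least
$$2\log2\,(s+1-\ell-\zeta),\qquad \zeta=s-\log_2\max\{1,|q-q'|\},$$
and this bound also holds when $q=q'$. For each integer $i\ge0$ the probability that $\zeta>i$ is at most $\min\{1,2^{1-i}\}$, whence $\E\zeta\le3$.

Let $f$ satisfy \eqref{dist} on $B_R$. Compose $f/\log2$ with the above map of $T_h$. The resulting map is at most $D(1+2^{1-\ell})$ on each edge, and by Jensen's inequality it has $S_s(t)\ge2(s-\ell-2)_+^2$. From \eqref{shift} we get
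$$D^2\Big(1+\frac2{\log R}\Big)^2\ge\log\frac h{\ell+2}-5,$$
and therefore $D^2\ge\log R-\log\log\log R-C$.\hfill$\square$

\section{Euclidean distortion of balls in hyperbolic groups}\label{groups}

Let $\Gamma$ be a non-elementary hyperbolic group, with the word metric $d_\Gamma$ of a finite generating set. We write $|x|=d_\Gamma(1,x)$ and $\Gamma_R=\{x:|x|\le R\}$. In this section the constants depend on $\Gamma$ and on the generating set.

\begin{theorem}\label{group}
There is $C$ such that for all $R\ge3$
$$\log R-\log\log R-C\le c_2(\Gamma_R)^2\le\log R+C .$$
In particular $c_2(\Gamma_R)=\sqrt{\log R}+o(1)$ as $R\to\infty$.
\end{theorem}

\noindent{\bf Proof.} We may assume that $R$ is large. By the embedding theorem of Bonk and Schramm [BS, Theorem 1.1], applied to the Cayley graph, there are $N$, $a>0$ and a map $\iota:\Gamma\to\HH^N$ with
$$|d(\iota x,\iota y)-a\,d_\Gamma(x,y)|\le C,\qquad x,y\in\Gamma.$$
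Let $r_x\ge0$ and $\pi_x\in S^{N-1}$ be polar coordinates of $\iota x$ about $\iota1$, so that $|r_x-a|x||\le C$ and
$$\cosh d(\iota x,\iota y)=\cosh(r_x-r_y)+\tfrac12\sinh r_x\sinh r_y\,|\pi_x-\pi_y|^2 .$$
Put $p_x=(\pi_x,a|x|)\in\HH^{N+1}$. The right-hand side above is comparable to the expression \eqref{cosh} for $\cosh d(p_x,p_y)$. This is clear when $r_x,r_y\ge1$, and otherwise both are comparable to $\cosh(r_x-r_y)$. Hence
\begin{equation}\label{rough}
|d(p_x,p_y)-a\,d_\Gamma(x,y)|\le C .
\end{equation}

Take $\Phi$ from Lemma \ref{Phi}, with $\ell=1$, on a ball of radius $2aR+C$ which contains $p_x$ for all $x\in\Gamma_{2R}$. With $\{e_x\}$ orthonormal, define
$$f(x)=\Phi(p_x)\oplus c\,\Theta(p_x)\oplus c\,e_x .$$
By \eqref{Phiest}, \eqref{FH} and \eqref{rough}, there are $C',c_0>0$ such that
$$\|f(x)-f(y)\|^2\ge\big(a\,d_\Gamma(x,y)-C'\big)_+^2+c^2c_0\,d_\Gamma(x,y).$$
This is at least $a^2d_\Gamma(x,y)^2$ if the constant $c$ is large enough. If $x,y$ are adjacent, then $u\le a$ in \eqref{Phiest}, and $\rho\le C$ by \eqref{rough}. Thus $\|f(x)-f(y)\|^2\le a^2\log R+C$. Geodesics between points of $\Gamma_R$ stay in $\Gamma_{2R}$, and the upper bound follows.

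For the lower bound let $(x|y)_z$ denote the Gromov product, and let $\delta$ be such that $(x|y)_z\ge\min\{(x|w)_z,(w|y)_z\}-\delta$ for all $x,y,z,w$. Since $\Gamma$ is non-elementary, it contains two elements $\gamma_0,\gamma_1$ of infinite order with four distinct fixed points on the boundary, see [GH, Chapter 8]. Hence there is $K\ge\max\{|\gamma_0|,|\gamma_1|\}$ such that
$$(\gamma_i^{-p}|\gamma_j^q)_1\le K,\qquad(\gamma_0^p|\gamma_1^q)_1\le K,\qquad i,j\in\{0,1\},\quad p,q\ge0 .$$
Let $b=\log R$, and choose positive powers $u_i$ of $\gamma_i$ with $b\le|u_i|\le b+K$. Let $h=\lfloor R/(b+K)\rfloor$, and send the vertex $(\epsilon_0,\dots,\epsilon_{j-1})$ of $T_h$ to $u_{\epsilon_0}\cdots u_{\epsilon_{j-1}}\in\Gamma_R$.

The image $x_0,\dots,x_m$ of a geodesic in $T_h$ has steps of length between $b$ and $b+K$, and $(x_{i-1}|x_{i+1})_{x_i}\le K$. We may assume $b>2K+2\delta$. The usual argument for broken geodesics then shows that $(x_0|x_{i+1})_{x_i}\le K+\delta$ for all $i$. Indeed, this is trivial for $i=0$. If it holds for $i-1$, then
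$$(x_0|x_{i-1})_{x_i}=d_\Gamma(x_{i-1},x_i)-(x_0|x_i)_{x_{i-1}}>K+\delta,$$
and hyperbolicity gives the claim for $i$. Therefore
$$(b-2K-2\delta)\,m\le d_\Gamma(x_0,x_m)\le(b+K)\,m .$$
So $T_h$ embeds into $\Gamma_R$ with distortion $1+O(1/\log R)$, and \eqref{2a} yields
$$c_2(\Gamma_R)^2\ge\Big(1-\frac C{\log R}\Big)(\log h-5)\ge\log R-\log\log R-C' .$$
\hfill$\square$

\appendix
\bigskip
\noindent{\LARGE\bf Appendices}

\section{Proof of Lemma \ref{profile}}\label{appA}

Let $\delta=e^{-19}$, and define $W=\max\{A,B\}$, where
$$A(r,\ell)=\sqrt8\,\min\Big\{\sqrt r,\ \frac r{\sqrt{\delta\ell}}\Big\},\qquad B(r,z)=\begin{cases}2\sqrt{z+r}&r\le z\\ (2z)^{3/2}/r&r\ge z.\end{cases}$$
The function $B$ is continuous and vanishes for $z=0$. Thus $W(r,\ell,0)=A(r,\ell)\le\sqrt{8r}$.

\medskip\noindent{\bf Proof of \eqref{W1}.} The integrand equals $2/r$ for $r>\delta\ell$, and it is at most $8/(\delta\ell)$ for $r<\delta\ell$. The integral is at most $38+8$.

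\medskip\noindent{\bf Proof of \eqref{W2}.} We have $W^2\ge4z-4r$. For $r\le z$ this follows from $W\ge B$, and for $r>z$ it is trivial. Now integrate over $0<r<u$.

\medskip\noindent{\bf Proof of \eqref{W3}.} We have $|\partial_zW|\le|\partial_zB|$, and $\partial_zW=0$ wherever $A>B$. Moreover $(\partial_zB)^2$ equals $1/(z+r)$ for $r<z$, and $18z/r^2$ for $r>z$. Hence the integral in \eqref{W3} is at most $\log2+18<19$. This is enough when $z\le\delta\ell$, since then $\log(1+\ell/z)\ge19$. When $z>\delta\ell$, every $r>z$ satisfies $A=\sqrt{8r}>\sqrt{8z}>B$. Only the range $r\le\min\{z,\ell\}$ contributes, and the integral is at most
$$\int_0^\ell\frac{dr}{z+r}=\log\Big(1+\frac\ell z\Big).$$
\hfill$\square$

\section{Proof of Lemma \ref{sum}}\label{appB}

If $b\le a$ the sum is empty, and the right-hand side is at most $\log3-4<0$. Otherwise we use $(s-\ell)^2\ge(s+1)^2-2(\ell+1)(s+1)$ to get
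$$\sum_{a<s\le b}\frac{(s-\ell)^2}{(s+1)^3}\ge\sum_{a<s\le b}\frac1{s+1}-2(\ell+1)\sum_{s>a}\frac1{(s+1)^2}\ge\log\frac{b+2}{a+2}-\frac{2(\ell+1)}{a+1}.$$
Since $a+2\le3a$ and $\ell\le a$, this is at least $\log\frac{b+2}a-\log3-2$.\hfill$\square$

\end{document}
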